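\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pf}{{\bf Proof. }}
\newcommand{\eop}{$\Box$\par\vspace{2ex}}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}{Definition}

\begin{document}

\title{\bf Growth of the derivative and failure of the global classification
for $SU(2)$ cocycles on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\renewcommand{\thefootnote}{}
\footnotetext{2020 {\em Mathematics Subject Classification}: 37C55, 37A20, 37C15.}

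\begin{abstract}
Over a typical rotation of the circle, a smooth $SU(2)$ cocycle is either almost
reducible or conjugate to a diagonal cocycle whose derivative grows linearly.
We show that this classification fails over every Diophantine rotation of
$\T^d$, $d\geq 2$, even for real analytic cocycles homotopic to a constant.
The obstruction is topological. On the $2$--torus, every loop of cocycles of
non--zero degree contains a cocycle which is not almost reducible, while a
typical analytic loop contains no cocycle with linear uniform growth of the
derivative.
\end{abstract}

\section{Introduction}

Let $\alpha\in\R^d$ and let $A:\T^d\to SU(2)$ be a smooth map. The cocycle $A$
defines the volume--preserving diffeomorphism
\[T_A(x,g)=(x+\alpha,A(x)g)\]
of $\T^d\times SU(2)$, whose iterates are given by
$A^{(n)}(x)=A(x+(n-1)\alpha)\cdots A(x)$. The size of $DT_A^n$ is governed by
the $1$--forms $L_n=(A^{(n)})^{-1}dA^{(n)}$, which grow at most linearly. The
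$L^2$--limit of $L_n/n$ is the {\em degree} of $A$, introduced by Fr\k{a}czek
\cite{Fr1,Fr2}. A basic problem is to classify cocycles up to smooth conjugacy.

On the circle the answer is known, and it is decided by the degree. The following
result comes from the renormalization theory of Krikorian \cite{Kr2}. See
\cite{Ka} for general compact semisimple groups and \cite{HPZ} for the analytic
category.

\begin{prop}\label{circle}
For almost every $\alpha\in\R$, every $C^\infty$ cocycle $A:\T\to SU(2)$ is either
almost reducible, or $C^\infty$--conjugate to
$\mathrm{diag}(e^{2\pi i(mx+\theta)},e^{-2\pi i(mx+\theta)})$ with
$m\in\Z\setminus\{0\}$. In the second case $L_n/n$ converges uniformly to a
non--zero limit.
\end{prop}

Near the constants the number of frequencies plays no role. If $\alpha\in\R^d$ is
Diophantine, then all cocycles close to a constant are almost reducible (see
\cite{El,Kr1,Ka}). Away from the constants the theory has been confined to $d=1$.
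To our knowledge it has remained open whether the dichotomy of
Proposition~\ref{circle} holds for $d\geq2$. One has to restrict the question to
cocycles homotopic to a constant, which on $\T^2$ is no restriction. We answer it
in the negative. The terms in the statement are defined in Section~\ref{growth}.

\begin{theo}\label{main}
Let $d\geq2$ and let $\alpha\in\R^d$ be Diophantine. There is a real analytic
cocycle $A:\T^d\to SU(2)$, homotopic to a constant, such that
\begin{itemize}
\item[(i)] $A$ is not almost reducible, even on a finite cover of $\T^d$;
\item[(ii)] $A$ does not have linear uniform growth of the derivative;
\item[(iii)] $A$ has no smooth axis, and on no finite cover is it conjugate to a
cocycle with values in a proper closed subgroup of $SU(2)$.
\end{itemize}
Moreover, there are $r\in\N$ and $c>0$ such that
$\max_{0\leq j\leq n}\|A^{(j)}\|_{C^r}\geq c\sqrt n$ for all $n\in\N$.
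\end{theo}

Proposition~\ref{circle} combines two implications: zero degree gives almost
reducibility, and non--zero degree gives a smooth diagonal form. By
Theorem~\ref{main} they cannot both hold for any Diophantine vector with $d\geq2$.
We do not determine which of them fails, that is, whether our examples have zero
degree.

Our starting point is the method of Fr\k{a}czek \cite{Fr3}. There the limit of the
rescaled derivatives of a toral diffeomorphism is shown to satisfy algebraic
identities, and these yield invariant directions and a skew product structure.
Here the same approach shows that an analytic cocycle with linear uniform growth
preserves an analytic field of directions. The shear around that field then
confines such cocycles to a set of codimension at least two. On the other hand,
the complement of the almost reducible cocycles meets every essential loop.

The topological part has a precedent in physics. Long, Crowley and Chandran
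\cite{LCC} and Nathan et al.\ \cite{Na} label the localized phases of quantum
systems driven with three frequencies by a winding number, and predict
delocalization between different phases. The principle that a jump of a
topological invariant forces transport was made rigorous for random Landau
Hamiltonians in \cite{GKS}. What we add is that the invariant survives arbitrary
almost reductions, and that the jump is not accounted for by the cocycles with
linear uniform growth.

Section~\ref{growth} relates almost reducibility to the growth of derivatives.
Section~\ref{loops} contains the topological obstruction, and
Section~\ref{linear} treats linear uniform growth. Theorem~\ref{main} is proved in
Section~\ref{any}. A standard KAM step is proved in the Appendix.

\section{Almost reducibility and growth of the derivatives}\label{growth}

Throughout the paper $\alpha\in\R^d$ is {\em Diophantine}: there are $\gamma>0$ and
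$\tau\in\N$ such that $\mathrm{dist}(k\cdot\alpha,\Z)\geq\gamma|k|^{-\tau}$ for all
$k\in\Z^d\setminus\{0\}$. Smooth means $C^\infty$. We write
$F_\alpha=F(\,\cdot+\alpha)$, and $C$ denotes positive constants which may change
from line to line. By Fourier series,
\begin{equation}\label{dio}
\Big\|\phi-\int\phi\Big\|_{H^{r-\tau}}\leq C\|\phi_\alpha-\phi\|_{H^r},
\end{equation}
and every smooth function of zero mean equals $u-u_\alpha$ for a smooth $u$.

We regard $G=SU(2)$ as the unit sphere of the quaternions $\mathbb H$, and its Lie
algebra $\g$ as the span of $\bi,\bj,\bk$. We identify $\mathbb H\otimes\C$ with
$M_2(\C)$, equipped with the operator norm.

\begin{df}{\em
A {\em conjugacy} is a smooth map $B:\R^d\to G$ with $B(x+k)=\pm B(x)$ for
$k\in\Z^d$. It transforms a cocycle $A$ into the cocycle $A^B=B_\alpha^{-1}AB$ on
$\T^d$. We call $A$ {\em almost reducible} if there are conjugacies $B_n$ such that
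$A^{B_n}$ converges to a constant in the $C^\infty$ topology.}
\end{df}

No bound on the $B_n$ is required. For $f:\T^d\to\g$ put
\[Vf=A^{-1}f_\alpha A.\]
The product rule gives $L_n=\sum_{j=0}^{n-1}V^jL_1$.

\begin{df}{\em
Following \cite{Fr3}, we say that $A$ has {\em linear uniform growth of the
derivative} if $L_n/n$ converges uniformly to a non--zero limit. An {\em axis} of
$A$ is a continuous map $h:\T^d\to\g$ with $|h|=1$ and $Vh=h$. Its {\em twist} is
the linear form
\[\xi(v)=\int_{\T^d}\langle L_1(v),h\rangle\,dx,\qquad v\in\R^d.\]}
\end{df}

{\bf Example 1.} Suppose that $A^B(x)=e^{\bi(\eta\cdot x+\theta)}$. Then
$h=B\bi B^{-1}$ is a smooth axis and $L_n(v)=n(\eta\cdot v)h+O(1)$ uniformly. If
$\eta\neq0$, then $A$ has linear uniform growth. If $\eta=0$, then the sequence
$A^{(n)}$ is bounded in every $C^r$--norm.

\vspace{2ex}

Put
\[\Gamma^r_n(A)=\max_{0\leq j\leq n}\|A^{(j)}\|_{C^r}.\]
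The aim of this section is to compare almost reducibility with the size of
$\Gamma_n^r(A)/\sqrt n$.

Fix an integer $b\geq6\tau+4$ and let $p=b+2$. For $N\geq1$ define
\[|F|_N=\sum_{k\in\Z^d}(1+|k|/N)^p\,|\hat F(k)|.\]
This is a translation invariant Banach algebra norm, and it decreases with $N$. Let
$\U_N$ be the set of smooth cocycles $A$ such that $|A-a|_N<N^{-b}$ for some
$a\in G$. It is an open neighbourhood of the constants in the $C^\infty$ topology,
and
\begin{equation}\label{small}
\|dA\|_{\sup}\leq CN^{1-b}\quad\mbox{ for }A\in\U_N.
\end{equation}
The next lemma is proved in the Appendix.

\begin{lem}\label{kam}
There are $N_0\geq2$ and $C$, depending only on $\alpha$ and $b$, with the following
property. If $N\geq N_0$, $N'=N^{3/2}$ and $A\in\U_N$, then there is a conjugacy $B$
such that $A^B\in\U_{N'}$ and $\|B\|_{C^j}\leq C(N')^j$ for $j\leq p$.
\end{lem}

We write $N_{n+1}=N_n^{3/2}$.

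\begin{lem}\label{arslow}
If $A$ is almost reducible, then $\liminf_n\Gamma_n^r(A)/\sqrt n=0$ for every
$r\in\N$.
\end{lem}

\pf Choose $b>16r$. The cocycle $A$ is conjugate to an element of $\U_{N_0}$.
Iterating Lemma~\ref{kam}, we obtain conjugacies $B_n$ with
$A_n=A^{B_n}\in\U_{N_n}$ and
\[\|B_n\|_{C^r}\leq C^n(N_1\cdots N_n)^r\leq C^nN_n^{3r}.\]
For $j\leq N_n^b$ we have $|A_n^{(j)}|_{N_n}\leq(1+N_n^{-b})^j\leq e$, and so
$\|A_n^{(j)}\|_{C^r}\leq CN_n^r$. Since
$A^{(j)}=B_n(\,\cdot+j\alpha)A_n^{(j)}B_n^{-1}$, it follows that
$\|A^{(j)}\|_{C^r}\leq N_n^{8r}$ for these $j$, once $n$ is large. As $8r<b/2$, the
lemma follows. \eop

In the opposite direction, slow growth up to a single time is enough.

\begin{lem}\label{slowar}
Let $r=p+\tau+d$ and $N\geq1$. There is $c>0$ such that every smooth cocycle $A$
with $\Gamma^r_n(A)<c\sqrt n$ for some $n$ is conjugate to an element of $\U_N$.
\end{lem}

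\pf Write $\Gamma=\Gamma_n^r(A)$. Taking $c\leq1$, we have $n\geq2$. Let
$w_j=\min(j,n-j)/n$. For $\zeta=e^{\bi\theta}$ define two $\mathbb H$--valued
functions
\[P=\sum_{j=0}^nw_j\,(A^{(j)})^{-1}\zeta^j,\qquad
Q=\sum_{j=1}^n(w_{j-1}-w_j)(A^{(j)})^{-1}\zeta^j.\]
From $A^{(j)}_\alpha A=A^{(j+1)}$ we get
\begin{equation}\label{quasi}
P_\alpha\zeta=A(P+Q).
\end{equation}
By Parseval's identity in $\theta$, the means over $\theta$ of $\|P\|^2_{L^2}$,
$\|P\|^2_{H^r}$ and $\|Q\|^2_{H^r}$ are respectively at least $n/C$, at most
$Cn\Gamma^2$ and at most $C\Gamma^2/n$. Hence we can choose $\theta$, and multiply
$P$ and $Q$ by one positive number, so that
\[\|P\|_{L^2}=1,\qquad\|P\|_{H^r}\leq C\Gamma,\qquad\|Q\|_{H^r}\leq C\Gamma/n.\]
The space $H^r$ is an algebra. By (\ref{quasi}), both $|P_\alpha|^2-|P|^2$ and
$\bar QP$ therefore have $H^r$--norm at most $C\Gamma^2/n\leq Cc^2$. Now (\ref{dio})
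gives $\||P|^2-1\|_{H^{p+d}}\leq Cc^2$. For small $c$ the function $B=P/|P|$ is thus
a conjugacy, and by (\ref{quasi})
\[A^B=\frac{\bar P_\alpha AP}{|P_\alpha||P|}
=\zeta\,\frac{|P|^2+\bar QP}{|P_\alpha||P|}.\]
Consequently $|A^B-\zeta|_N\leq C\|A^B-\zeta\|_{H^{p+d}}\leq Cc^2$, which is less
than $N^{-b}$ if $c$ is small. \eop

\section{Loops of cocycles on the $2$--torus}\label{loops}

In this section $d=2$ and $b=6\tau+4$, so that the exponent in Lemma~\ref{slowar} is
$r=7\tau+8$. A {\em loop} of cocycles is a smooth map
\[\Phi:\T\times\T^2\to G,\qquad\Phi(s,x)=A_s(x).\]
We call it {\em essential} if $\Phi$ has non--zero topological degree.

\vspace{2ex}

{\bf Example 2.} Let $\Phi=q/|q|$, where
\[q=2-\cos2\pi s-\cos2\pi x_1-\cos2\pi x_2
+\bi\sin2\pi s+\bj\sin2\pi x_1+\bk\sin2\pi x_2.\]
Where the three sines vanish, $q$ is an odd integer, so $\Phi$ is well defined and
real analytic. The only preimage of $-1$ is the origin, and it is a regular point.
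Hence $\Phi$ is essential.

\begin{theo}\label{loop}
There is $c>0$, depending only on $\alpha$, such that every essential loop contains
a cocycle $A_s$ with
\[\Gamma^r_n(A_s)\geq c\sqrt n\quad\mbox{ for all }n\in\N.\]
In particular, $A_s$ is not almost reducible.
\end{theo}

The volume enclosed by a map $\T^2\to G$ is defined only modulo the volume of $G$.
We will show that it has a canonical real value on the cocycles which can be
conjugated close to a constant.

Let $\Omega=\kappa\,\mathrm{Re}\,(g^{-1}dg)^{\wedge3}$ be the bi--invariant volume
form on $G$, with $\kappa$ chosen so that $\int_G\Omega=1$. For $G$--valued maps
$f,g$ put
\[\beta(f,g)=-3\kappa\,\mathrm{Re}\,(f^{-1}df\wedge dg\,g^{-1}).\]
We use the identity of Polyakov and Wiegmann \cite{PW} and its companion:
\begin{eqnarray}
(fg)^*\Omega&=&f^*\Omega+g^*\Omega+d\beta(f,g),\label{pw}\\
\beta(f,g)+\beta(fg,k)&=&\beta(f,gk)+\beta(g,k).\label{coc}
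\end{eqnarray}
To check (\ref{pw}), let $\mu=f^{-1}df$ and $\nu=dg\,g^{-1}$. Then
$(fg)^{-1}d(fg)=g^{-1}(\mu+\nu)g$ and $d(\mu\nu)=-\mu^2\nu-\mu\nu^2$, and one expands
$\mathrm{Re}\,(\mu+\nu)^3$. Identity (\ref{coc}) is the product rule.

For a cocycle $A$ and a conjugacy $B$ define
\[\sigma(A,B)=\int_{\T^2}\big(\beta(A,B)-\beta(B_\alpha,A^B)\big).\]
The integrand is periodic, since it does not change when $B$ changes sign.

\begin{lem}\label{sigma}
We have $\sigma(A,BB')=\sigma(A,B)+\sigma(A^B,B')$. If $A_t$ and $B_t$ depend
smoothly on $t\in I=[t_0,t_1]$, then
\begin{equation}\label{stokes}
\int_{I\times\T^2}(A_t^{B_t})^*\Omega-\int_{I\times\T^2}A_t^*\Omega
=\sigma(A_{t_1},B_{t_1})-\sigma(A_{t_0},B_{t_0}).
\end{equation}
\end{lem}

\pf Let $A'=A^B$ and $A''=A^{BB'}$, so that $AB=B_\alpha A'$ and
$A'B'=B'_\alpha A''$. Three applications of (\ref{coc}) give
\begin{eqnarray*}
\beta(A,BB')&=&\beta(A,B)+\beta(B_\alpha A',B')-\beta(B,B'),\\
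\beta(B_\alpha A',B')&=&\beta(B_\alpha,B'_\alpha A'')+\beta(A',B')-\beta(B_\alpha,A'),\\
\beta(B_\alpha,B'_\alpha A'')&=&\beta(B_\alpha,B'_\alpha)
+\beta(B_\alpha B'_\alpha,A'')-\beta(B'_\alpha,A'').
\end{eqnarray*}
Add them and integrate. The forms $\beta(B,B')$ and $\beta(B_\alpha,B'_\alpha)$ are
translates of each other, so their integrals cancel. This is the first claim.

For the second, apply (\ref{pw}) on $I\times\T^2$ to both sides of
$AB=B_\alpha A^B$. The integrals of $B^*\Omega$ and $B_\alpha^*\Omega$ cancel, and
Stokes' theorem gives (\ref{stokes}). \eop

Let $\U=\bigcup_{N\geq N_0}\U_N$. The image of a cocycle $A\in\U$ lies in an open
hemisphere of $G$. Put
\[\mathrm{vol}(A)=\int_{\T^2}A^*\eta,\]
where $\eta$ is a primitive of $\Omega$ on such a hemisphere. A non--empty
intersection of two open hemispheres is contractible, so this number does not depend
on the choices. If both $A$ and $A^B$ lie in $\U$, we define
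\[w(A,B)=\mathrm{vol}(A^B)-\mathrm{vol}(A)-\sigma(A,B).\]
By Lemma~\ref{sigma}, $w$ is additive under composition of conjugacies. Directly from
the definitions,
\begin{equation}\label{wbound}
|w(A,B)|\leq C\delta\,(\delta+\|dB\|_{\sup}),\qquad
\delta=\|dA\|_{\sup}+\|d(A^B)\|_{\sup}.
\end{equation}

\begin{lem}\label{integer}
The number $4w(A,B)$ is an integer.
\end{lem}

\pf Pass to the torus $\R^2/2\Z^2$. All integrals are multiplied by $4$, and $B$
becomes periodic. Every map from a surface to $G=S^3$ is null--homotopic, so there is
a smooth path $B_t$ from $1$ to $B$. Apply (\ref{stokes}) on this torus with $A_t=A$.
It shows that the integral of $\Omega$ over the $3$--chain
$(t,x)\mapsto A^{B_t}(x)$ equals $4\sigma(A,B)$. Close the two ends of this chain by
cones inside hemispheres. We obtain an integral $3$--cycle in $G$, over which
$\Omega$ has integral
\[4\sigma(A,B)-4\,\mathrm{vol}(A^B)+4\,\mathrm{vol}(A)=-4w(A,B).\quad\Box\]

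If $A\in\U_N$ and $B$ is the conjugacy given by Lemma~\ref{kam}, then (\ref{small})
and (\ref{wbound}) give $|w(A,B)|\leq CN^{5/2-b}$. We enlarge $N_0$ so that this is
less than $1/4$. By Lemma~\ref{integer}, $w$ then vanishes on every step of the KAM
scheme.

\begin{lem}\label{zero}
If $A$ and $A^B$ lie in $\U_{N_0}$, then $w(A,B)=0$, however large the derivatives of
$B$ are.
\end{lem}

\pf Apply Lemma~\ref{kam} repeatedly to $A$ and to $A'=A^B$. We get conjugacies
$D_n$ and $D'_n$ such that $A_n=A^{D_n}$ and $A'_n=(A')^{D'_n}$ lie in $\U_{N_n}$, and
\[\|dD_n\|_{\sup}+\|dD'_n\|_{\sup}\leq C(N_1+\dots+N_n)\leq CN_n.\]
By the choice of $N_0$, $w(A,D_n)=w(A',D'_n)=0$. The conjugacy $D_n^{-1}BD'_n$ takes
$A_n$ to $A'_n$. Additivity, (\ref{small}) and (\ref{wbound}) now give
\[|w(A,B)|=|w(A_n,D_n^{-1}BD'_n)|\leq CN_n^{1-b}(N_n+\|dB\|_{\sup}).\]
The right side tends to zero. \eop

{\bf Proof of Theorem~\ref{loop}.} Let $\mathcal K$ be the set of cocycles conjugate
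to an element of $\U_{N_0}$. For $A\in\mathcal K$ choose $B$ with $A^B\in\U_{N_0}$ and
put
\[W(A)=\mathrm{vol}(A^B)-\sigma(A,B).\]
If $BB'$ is another admissible choice, then by Lemma~\ref{sigma} the value changes by
$w(A^B,B')$, which is zero by Lemma~\ref{zero}. So $W$ is a well defined real function
on $\mathcal K$.

Suppose that a loop $A_s$ lies entirely in $\mathcal K$. Since $\U_{N_0}$ is open,
there are $0=s_0<\dots<s_m=1$ and conjugacies $B_1,\dots,B_m$ such that
$A_s^{B_l}\in\U_{N_0}$ for $s\in I_l=[s_{l-1},s_l]$. After refining the partition we
may assume that for each $l$ all these cocycles take values in one hemisphere.
Stokes' theorem and (\ref{stokes}) yield
\[\int_{I_l\times\T^2}\Phi^*\Omega=W(A_{s_l})-W(A_{s_{l-1}}).\]
Summing over $l$, we get $\deg\Phi=0$.

An essential loop therefore contains a cocycle outside $\mathcal K$. By
Lemma~\ref{slowar} with $N=N_0$, it satisfies the asserted lower bound. By
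Lemma~\ref{arslow}, it is not almost reducible. \eop

\section{Linear uniform growth of the derivative}\label{linear}

Theorem~\ref{loop} alone does not contradict the dichotomy, since the cocycle it
produces might be one of those in Example 1. We now show that such cocycles can be
avoided. Let $\mathcal P$ be the set of smooth cocycles which have a smooth axis with
non--zero twist. We do not assume that the axis is homotopically trivial.

Fix trigonometric polynomials $Y_m:\T^2\to\g$, $m\in\N$, whose linear span is dense in
$C^2(\T^2,\g)$ and which satisfy $|Y_m|\leq2^{-m}$ on the complex strip
$|\mathrm{Im}\,x|\leq1$. Equip the cube $[-1,1]^{\N}$ with the product of normalized
Lebesgue measures. For a point $z$ of the cube and a loop $A_s$ put
\[Z(z)=\sum_mz_mY_m,\qquad A_{s,z}=A_se^{Z(z)}.\]

\begin{theo}\label{avoid}
Let $A_s$ be a real analytic loop on $\T^2$. For almost every $z$, none of the cocycles
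$A_{s,z}$, $s\in\T$, belongs to $\mathcal P$ or has linear uniform growth of the
derivative.
\end{theo}

The proof rests on three lemmas, which hold in every dimension. The first begins as in
\cite{Fr3}, by passing to the limit in identities satisfied by the derivatives. It ends
with a complexification argument of the kind used for monotonic cocycles in \cite{AK}.

\begin{lem}\label{axis}
A real analytic cocycle with linear uniform growth of the derivative has a real analytic
axis with non--zero twist.
\end{lem}

\pf Let $\psi=\lim L_n/n$. Since $VL_n-L_n$ is bounded, $V\psi=\psi$. Divide the
Maurer--Cartan equation $dL_n=-L_n\wedge L_n$ by $n^2$ and pass to the limit in the sense
of distributions. This gives $\psi\wedge\psi=0$. Thus the vectors $\psi(v)$,
$v\in\R^d$, commute at each point, and so they are parallel. Their inner products are
continuous functions invariant under the rotation, hence constant. It follows that
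\[\psi(v)=\xi(v)h,\]
where $h$ is an axis and $\xi\neq0$ is a constant linear form. The integral
$\int\langle L_n(v)/n,h\rangle$ does not depend on $n$, so $\xi$ is the twist of $h$.

It remains to prove that $h$ is analytic. Identify the unit sphere of $\g$ with
$\C P^1$ by sending a vector $e$ to the line on which the Hermitian involution
$ie\in M_2(\C)$ is the identity. The adjoint action of $G$ then extends to the M\"obius
action of $SL(2,\C)$. The flow $\exp(ite)$ moves along meridians from $-e$ to $e$. For
$0<\rho<1$ let $D_\rho(x)$ be the closed spherical disc of radius $\rho$ about $h(x)$.
Consider the cone $\Lambda=\{y\in\R^d:\xi(y)>|\xi||y|/2\}$.

For small $y\in\Lambda$, Taylor's formula gives
\[A^{(n)}(x+iy)=A^{(n)}(x)\exp\big(in\xi(y)(h(x)+R)\big),\qquad
R\in\mathfrak{sl}(2,\C).\]
Here $|R|$ is as small as we please, uniformly in $x$, if we take first $n$ large and
then $|y|<\delta$ with $\delta$ small. For small $|R|$ the vector field generated by
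$i(h(x)+R)$ points strictly inwards along the boundary of $D_\rho(x)$. The rotation
$A^{(n)}(x)$ carries $D_\rho(x)$ onto $D_\rho(x+n\alpha)$. Hence $A^{(n)}(x+iy)$ maps
$D_\rho(x)$ into the interior of $D_\rho(x+n\alpha)$.

By the Schwarz lemma, these maps contract the Poincar\'e metrics of the discs, uniformly
in $x$ and locally uniformly in $y$. The nested discs
\[A^{(jn)}(x-jn\alpha+iy)\,D_\rho(x-jn\alpha),\qquad j\in\N,\]
therefore shrink to a point $h^+(x+iy)\in D_\rho(x)$. For $x$ near a given $x_0$, the
point $h(x_0-jn\alpha)$ lies in $D_\rho(x-jn\alpha)$ for all $j$. So $h^+$ is locally a
uniform limit of the holomorphic maps
$x+iy\mapsto A^{(jn)}(x-jn\alpha+iy)\,h(x_0-jn\alpha)$, and it is holomorphic.

If we repeat the construction with a smaller $\rho$, a multiple of $n$ and a smaller
$\delta$, we get the same point. Thus $h^+(x+iy)\to h(x)$ uniformly as $y\to0$ in
$\Lambda$. For $y\in-\Lambda$ the inverse maps $A^{(n)}(x+iy)^{-1}$ contract the discs,
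and in the same way we obtain a holomorphic map $h^-$ with boundary value $h$.

We now apply the edge--of--the--wedge theorem \cite{Ru} in a chart of $\C P^1$. It says
that functions holomorphic in two opposite wedges, with a common continuous boundary
value on the real edge, extend holomorphically to a neighbourhood of the edge. Hence $h$
is real analytic. \eop

Let $h$ be a smooth axis. The planes $h^\perp\subset\g$ form a Hermitian line bundle
$E$, with complex structure $Jf=h\times f$. The operator $V$ acts unitarily on the
$L^2$--sections of $E$, and it commutes with the orthogonal projection $\Pi$ onto $E$.
The next proof is the integration by parts of \cite{ILR} and \cite[Lemma 1]{Fr3}, written
as a commutator identity (compare \cite{Ti}).

\begin{lem}\label{shear}
Let $h$ be a smooth axis of a smooth cocycle $A$, with twist $\xi$.
\begin{itemize}
\item[(a)] If $\xi=0$, then the sequence $A^{(n)}$ is bounded in every $C^r$--norm.
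\item[(b)] If $\xi\neq0$, then $\pm h$ are the only axes of $A$, and there is a non--zero
continuous complex linear functional $\ell$ on the $C^2$--sections of $E$ such that
$\ell\circ V=\ell$.
\end{itemize}
\end{lem}

\pf For $v\in\R^d$ let $\nabla_v=\Pi\partial_v$, acting on sections of $E$. We have
$\partial_v(Vf)=V\partial_vf-[L_1(v),Vf]$. Projecting onto $E$, we get
\[\nabla_vV=V\nabla_v-\varphi JV,\qquad\varphi=2\langle L_1(v),h\rangle.\]
Write $\varphi=2\xi(v)+u-u_\alpha$ with $u$ smooth and real, and put $X_v=\nabla_v+uJ$.
This operator is complex linear and skew--symmetric, and
\begin{equation}\label{comm}
X_vV^n-V^nX_v=-2n\xi(v)JV^n,\qquad n\in\Z.
\end{equation}

(a) All the operators $X_v$ commute with $V$, and $V$ preserves the supremum norm. So for
a smooth section $f$ the sequence $V^nf$ is bounded in every $C^r$--norm. For a constant
$e\in\g$ the same is then true of
\[(A^{(n)})^{-1}eA^{(n)}=\langle e,h(\,\cdot+n\alpha)\rangle h+V^n\Pi e.\]
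Since $G\to SO(3)$ is a covering, the claim follows.

(b) Choose $v$ with $2\xi(v)=1$. Using (\ref{comm}) twice, we obtain
\begin{equation}\label{decay}
|\langle V^nf,g\rangle_{L^2}|\leq Cn^{-2}\|f\|_{C^2}\|g\|_{C^2},\qquad n\neq0.
\end{equation}
In particular $V^n\to0$ weakly, so $E$ has no non--zero invariant $L^2$--section. Any axis
$h'$ thus satisfies $\Pi h'=0$, that is, $h'=\pm h$.

Take a smooth section $g\neq0$. By (\ref{decay}), the function
$\theta\mapsto\sum_ne^{in\theta}\langle V^ng,g\rangle_{L^2}$ is continuous. Its mean is
$\|g\|_{L^2}^2$, so it is non--zero somewhere. The unitary group $e^{tX_v}$ is a
transport along the linear flow in the direction $v$, and it preserves smooth sections.
By (\ref{comm}), $e^{-tX_v}Ve^{tX_v}=e^{tJ}V$. Replacing $g$ by $e^{tX_v}g$ therefore
translates the above function by $t$, and we may assume that it is non--zero at
$\theta=0$. Then
\[\ell(f)=\sum_{n\in\Z}\langle V^nf,g\rangle_{L^2}\]
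has the required properties. \eop

For $M\in\N$ let $\mathcal Q_M$ be the set of cocycles which have an axis of
$C^{2,1}$--norm at most $M$. By the Arzel\`a--Ascoli theorem, $\mathcal Q_M$ is closed
under uniform convergence. Clearly $\mathcal P\subset\bigcup_M\mathcal Q_M$.

\begin{lem}\label{tangent}
For every $A\in\mathcal P$ there is a continuous real linear surjection
$\lambda:C^2(\T^d,\g)\to\C$ with the following property. If $t_j>0$, $t_j\to0$,
$F_j\to F$ in $C^2$, and $Ae^{t_jF_j}\in\mathcal Q_M$ for one $M$ and all $j$, then
$\lambda(F)=0$.
\end{lem}

\pf Let $h$ and $\ell$ be as in Lemma~\ref{shear}(b), and put $\lambda(F)=\ell([F,h])$.
The map $F\mapsto[F,h]$ is onto the $C^2$--sections of $E$, and $\ell$ is complex linear
and non--zero. So $\lambda$ is onto.

Let $h_j$ be an axis of $Ae^{t_jF_j}$ of $C^{2,1}$--norm at most $M$. A subsequence
converges in $C^2$ to an axis of $A$. After a change of sign we may assume that
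$h_j\to h$. With $V$ still denoting the operator of $A$, the invariance of $h_j$ reads
$Vh_j=e^{t_jF_j}h_je^{-t_jF_j}$. Hence
\[0=\ell\big(\Pi(Vh_j-h_j)\big)=\ell\big(\Pi(e^{t_jF_j}h_je^{-t_jF_j}-h_j)\big).\]
Dividing by $t_j$ and passing to the limit, we get $\ell([F,h])=0$. \eop

{\bf Proof of Theorem~\ref{avoid}.} The cocycles $A_{s,z}$ are real analytic. By
Lemma~\ref{axis}, it is enough to show that for almost every $z$ none of them lies in
$\mathcal P$.

The set $K_M=\{(s,z):A_{s,z}\in\mathcal Q_M\}$ is compact. For natural numbers $k<l$, by a
{\em $(k,l)$--slice} we mean a subset of $\T\times[-1,1]^\N$ obtained by fixing all
coordinates except $s$, $z_k$ and $z_l$. Let $S=S(M,k,l,j)$ be the set of points
$(s,z)\in K_M$ such that every $(s',z')\in K_M$ in the same $(k,l)$--slice satisfies
\[|s'-s|+|z'-z|<1/j\quad\Longrightarrow\quad|z'-z|\leq j|s'-s|.\]
The set $K_M\setminus S$ is a projection of a $\sigma$--compact set, so $S$ is Borel. In
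each $(k,l)$--slice, $S$ is a finite union of Lipschitz graphs over subsets of the
$s$--circle. Its projection to the $(z_k,z_l)$--plane thus has zero area. The projection
of $S$ to the cube is an analytic set, hence measurable, and by Fubini's theorem it has
measure zero.

There are countably many sets $S$, so it remains to check that every $(s,z)$ with
$A_{s,z}\in\mathcal P$ lies in one of them. Choose $M$ with $(s,z)\in K_M$, and let
$\lambda$ be given by Lemma~\ref{tangent} for $A_{s,z}$. Since $|Z(z)|\leq1<\pi$, the
differential of the exponential map is invertible at every value of $Z(z)$. Therefore the
functions
\[F^{(m)}=e^{-Z}\,\partial e^{Z}/\partial z_m,\qquad m\in\N,\]
span a dense subspace of $C^2(\T^2,\g)$. We can thus choose $k<l$ so that
$\lambda(F^{(k)})$ and $\lambda(F^{(l)})$ are linearly independent over $\R$.

Suppose that $(s,z)\notin S(M,k,l,j)$ for all $j$. Then its $(k,l)$--slice contains points
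$(s_j,z^j)\in K_M$ such that $t_j=|z^j-z|\to0$ and $|s_j-s|<t_j/j$. For large $j$ write
$A_{s_j,z^j}=A_{s,z}e^{t_jF_j}$ with $t_jF_j$ small. Along a subsequence, $F_j$ converges
in $C^2$ to $c_1F^{(k)}+c_2F^{(l)}$, where $c_1^2+c_2^2=1$. By Lemma~\ref{tangent},
$\lambda$ vanishes on this limit. This contradicts the choice of $k$ and $l$. \eop

\section{Tori of arbitrary dimension}\label{any}

{\bf Proof of Theorem~\ref{main}.} The vector $(\alpha_1,\alpha_2)$ is Diophantine. Over
this rotation of $\T^2$, apply Theorem~\ref{avoid} to the loop of Example 2, and fix a
point $z$ for which its conclusion holds. The loop $s\mapsto A_{s,z}$ is homotopic to the
original one, so it is essential. By Theorem~\ref{loop}, it contains a real analytic
cocycle $A_*$ such that
\begin{equation}\label{lower}
\Gamma_n^r(A_*)\geq c\sqrt n\quad\mbox{ for all }n\in\N.
\end{equation}
By the choice of $z$, the cocycle $A_*$ is not in $\mathcal P$ and does not have linear
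uniform growth of the derivative.

Put $A(x)=A_*(x_1,x_2)$ for $x\in\T^d$. It is homotopic to a constant because it factors
through $\T^2$. It inherits (\ref{lower}) and property (ii) from $A_*$.

The lift of $A$ to a finite cover still satisfies (\ref{lower}), possibly with another
constant, and the lifted rotation is Diophantine. So Lemma~\ref{arslow} gives (i).

Suppose that $A$ has a smooth axis $h$. By (\ref{lower}) and Lemma~\ref{shear}(a), its
twist is non--zero. The translates of $h$ in the variables $x_3,\dots,x_d$ are again axes
of $A$. By Lemma~\ref{shear}(b) and continuity, they all equal $h$. Thus $h$ is a smooth
axis of $A_*$ with non--zero twist, contrary to $A_*\notin\mathcal P$.

Finally, suppose that on a finite cover $A$ is conjugate to a cocycle with values in a
proper closed subgroup $H$ of $G$. These values lie in one component of $H$. If $m$ is the
number of components, then $A^{(m)}$, as a cocycle over $m\alpha$, is conjugate to a
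cocycle with values in the identity component of $H$. That component is trivial or a
circle. Since $m\alpha$ is Diophantine, a further conjugacy brings $A^{(m)}$ to the form
$e^{\bi(\eta\cdot x+\theta)}$ of Example 1. If $\eta=0$, then the sequence $A^{(n)}$ is
bounded in the $C^r$--norm, contrary to (\ref{lower}). If $\eta\neq0$, then $L_{mj}/(mj)$
converges uniformly to a non--zero limit. The differences $L_{n+1}-L_n$ are bounded, so
$L_n/n$ converges uniformly to the same limit, contrary to (ii). This proves (iii). \eop

\appendix
\section{}

The following is one step of the usual KAM scheme with removal of a resonance (see
\cite{El,Kr1,Ka}). We include it in order to have the estimates in the norms used above.

\vspace{2ex}

{\bf Proof of Lemma~\ref{kam}.} Let $\ep=N^{-b}$. A constant conjugacy does not change the
norms, so we may assume that $|A-a|_N<\ep$ with $a=e^{\pi\rho\bi}$. Then $A=ae^F$, where
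$F:\T^d\to\g$ and $|F|_N\leq2\ep$. Write $F=u\bi+f\bj$, where $u$ is real and $f$ takes
values in $\R+\R\bi$. On the $k$--th Fourier coefficients of $u$ and $f$, the operator
$Y\mapsto a^{-1}Y_\alpha a-Y$ acts as multiplication by
\[e^{2\pi\bi k\cdot\alpha}-1\qquad\mbox{and}\qquad e^{2\pi\bi(k\cdot\alpha-\rho)}-1\]
respectively. By the Diophantine condition, there is at most one $k_0$ with
$|k_0|\leq N'$ and
\[\mathrm{dist}(k_0\cdot\alpha-\rho,\Z)<\tfrac12\gamma(2N')^{-\tau}.\]
If there is none, put $k_0=0$. Let
\[F_0(x)=\hat u(0)\bi+\hat f(k_0)e^{2\pi\bi k_0\cdot x}\bj,\]
and let $F_1$ be the part of $F$ with frequencies $|k|>N'$. For these frequencies
$1+|k|/N'\leq2N^{-1/2}(1+|k|/N)$, and so $|F_1|_{N'}\leq CN^{-p/2}\ep$.

The equation
\[a^{-1}Y_\alpha a-Y=F-F_0-F_1\]
is solved by a trigonometric polynomial $Y:\T^d\to\g$ with $|Y|_N\leq C(N')^\tau\ep$.
This bound is less than $1$ when $N$ is large. We have
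$A^{e^Y}=a\,e^{-a^{-1}Y_\alpha a}\,e^Fe^Y$. Expanding the exponentials, we get
\[|A^{e^Y}-ae^{F_0}|_{N'}\leq C\big((N')^{2\tau}\ep^2+N^{-p/2}\ep\big)
\leq CN^{-1}(N')^{-b}.\]
The last inequality uses $b\geq6\tau+4$ and $p=b+2$.

Now let $D(x)=e^{\pi\bi k_0\cdot x}$, which is a conjugacy. The function $D^{-1}F_0D$ is
constant, hence so is $a'=D_\alpha^{-1}ae^{F_0}D$. The linear map
$R\mapsto D_\alpha^{-1}RD$ shifts frequencies by $0$ or $\pm k_0$. As $|k_0|\leq N'$, its
norm with respect to $|\cdot|_{N'}$ is at most $C$. For $B=e^YD$ we conclude that
\[|A^B-a'|_{N'}\leq CN^{-1}(N')^{-b}<(N')^{-b},\]
provided that $N_0$ is large. The bounds on $\|B\|_{C^j}$ follow from $|e^Y|_N\leq e$ and
$|k_0|\leq N'$. \eop

\end{document}
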